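\documentclass[amsmath,amssymb,aps,pra,twocolumn]{revtex4-1}

\begin{document}

\title{Anomalous light shift in a complete Zeeman manifold\\ at arbitrary drive strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum jumps can reverse the light shift of a ground-state Zeeman coherence, an effect derived so far for a weakly driven four-level atom. We treat the complete $F\to F+1$ transition in $\pi$-polarized light, including Raman scattering and saturation exactly. For integer $F\ge2$, resonant drive, and small Zeeman detuning, we prove that the longest-lived $\Delta m=2$ coherence has an anomalous shift at \emph{every} drive strength. For $F=1$ this is false. The shift obeys the two-level saturation law up to a relative error of order $1/F$, uniformly in the drive. In weak light and vanishing magnetic field we find the mode in closed form: it decays at the photon scattering rate divided by $F(F+1)$.
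\end{abstract}

\maketitle

A coherence between ground states can outlive the scattering of many photons, although both its amplitude and its phase are affected. Far from resonance, Uys \emph{et al.}~\cite{uys} found that elastic scattering damps it at a rate set by the difference of two scattering amplitudes. Close to resonance, Norris \emph{et al.}~\cite{norris} found that the same quantum jumps advance its phase. In their measurements on $^{85}$Rb this advance outweighs the AC Stark shift, so the net light shift of the Larmor precession has an anomalous sign.

The theory of Ref.~\cite{norris} keeps four levels, omits $\sigma$ emission, and stops at lowest order in the intensity. Saturation is introduced by analogy with a two-level atom in order to fit the data. The full level structure is treated by simulation, there and in later work \cite{persistence,feedback}. The omitted processes are not rare: for the $m=\pm1$ sublevels of $^{85}$Rb, 13 of every 28 emissions are $\sigma$ polarized. In this Letter we keep all sublevels and all orders in the drive. We show that the anomalous sign holds at all intensities precisely when the integer $F$ is at least 2, and we obtain the shift and the width of the quantum beat.

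We first reduce the master equation for the beat to a tridiagonal problem, which has an exact solution in weak light. We then identify the slowest mode at arbitrary drive and bound its shift. Finally, we relate the results to earlier work and specialize to $^{85}$Rb.

Consider a closed transition from ground states $|g_m\rangle$, with integer angular momentum $F\ge1$, to excited states $|e_m\rangle$, with angular momentum $N=F+1$ and decay rate $\gamma$. The Zeeman shifts are $m\Delta_g$ and $m\Delta_e$, and we write $\delta=\Delta_e-\Delta_g$. A $\pi$-polarized drive has detuning $\delta_0$ (transition minus laser frequency) from the unshifted line. In a frame that rotates with the drive and precesses at $\Delta_g$,
\begin{align}
\dot\rho&=-i[H,\rho]+\gamma\sum_{q=-1}^{1}\Big(J_q\rho J_q^\dagger-\tfrac12\{J_q^\dagger J_q,\rho\}\Big),\nonumber\\
H&=\sum_m(\delta_0+m\delta)|e_m\rangle\langle e_m|\nonumber\\
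&\quad+i\sum_m\Omega_m\big(|e_m\rangle\langle g_m|-|g_m\rangle\langle e_m|\big),
\label{master}
\end{align}
where $J_q=\sum_mC_{m,q}|g_m\rangle\langle e_{m+q}|$. With $w_m=N^2-m^2$ and $Z=2N(2N-1)$, the Clebsch-Gordan coefficients are positive and satisfy
\begin{equation}
C_{m,0}^2=\frac{2w_m}{Z},\quad C_{m,\pm1}^2=\frac{(N\pm m)(N\pm m+1)}{Z}.
\label{cg}
\end{equation}
Thus $\Omega_m^2=\kappa w_m$, with $\kappa$ proportional to the intensity. For the pair $m=\pm1$ we define $\Omega=\Omega_1$, $w=w_1=F(F+2)$, the saturation parameter $I=8\Omega^2/\gamma^2$, and the $\pi$ branching ratio
\begin{equation}
c=\frac{2w}{Z}=\frac{F(F+2)}{(F+1)(2F+1)}.
\end{equation}
Note that $c>1/2$ exactly when $F\ge2$. We use units with $\gamma=2$, so that $I=2\kappa w$, and restore $\gamma$ in the main formulas.

The beat is carried by the matrix elements with $\Delta m=2$. The states $|e_{\pm N}\rangle$ are never excited, so for $|j|\le F-1$ we need only
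\begin{align*}
G_j&=\langle g_{j+1}|\rho|g_{j-1}\rangle,&E_j&=\langle e_{j+1}|\rho|e_{j-1}\rangle,\\
U_j&=\langle e_{j+1}|\rho|g_{j-1}\rangle,&V_j&=\langle g_{j+1}|\rho|e_{j-1}\rangle.
\end{align*}
Let $z=1+i\delta$, $\eta_j=\delta_0+j\delta$, $a_j=\Omega_{j+1}$, and $b_j=\Omega_{j-1}$. Equation~(\ref{master}) gives the closed system
\begin{align}
\dot G_j&=-a_jU_j-b_jV_j+2(WE)_j,\nonumber\\
\dot E_j&=-2zE_j+b_jU_j+a_jV_j,\nonumber\\
\dot U_j&=-(z+i\eta_j)U_j+a_jG_j-b_jE_j,\nonumber\\
\dot V_j&=-(z-i\eta_j)V_j+b_jG_j-a_jE_j.
\label{system}
\end{align}
The tridiagonal matrix $W_{j,j+q}=C_{j+1,q}C_{j-1,q}$ describes the transfer of coherence by a jump. We call the matrix of the whole system $L$ and write its eigenvalues as $\lambda=-\Gamma/2-2i\Delta$. The corresponding beat has frequency $2(\Delta_g+\Delta)$ and full width $\Gamma$. For weak resonant drive and small $\delta$, the AC Stark effect alone would give the pair $m=\pm1$ the shift $2\Delta=-I\delta$. A shift is called anomalous when it has the sign of $\delta$.

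Our main result holds for $\delta_0=0$ and $F\ge2$. There is a number $\delta_F>0$, independent of the drive, such that for all $\Omega>0$ and $|\delta|<\delta_F$ one simple eigenvalue of $L$ has a larger real part than all the others. For this mode
\begin{align}
2\Delta&=\chi\,\delta\,[1+O(\delta^2/\gamma^2)],\nonumber\\
\Gamma&=\gamma(1-u_0)[1+O(\delta^2/\gamma^2)],
\label{main}
\end{align}
with error terms uniform in $\Omega$. The numbers $u_0$ and $\chi$ are given by Eqs.~(\ref{param}) and (\ref{chi}) below. The coefficient $\chi$ is positive, and its relation to the saturation law $\chi_s=I/(1+I)$ is
\begin{equation}
-\frac{F+4}{F^2-1}<\frac{\chi_s}{\chi}-1<\frac{4}{F^2-1}.
\label{bounds}
\end{equation}

We begin with a reduction that is valid for all $F$, $\Omega$, $\delta$, and $\delta_0$. Put $u=\lambda+z$ and $M_j=u^2+\eta_j^2$. Eliminating $U$ and $V$ gives
\[
\det(\lambda-L)=\det M\,\det\begin{pmatrix}u-z+A&-B-2W\\-B&u+z+A'\end{pmatrix}.
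\]
Here $M$, $A$, $A'$, and $B$ are diagonal, with $B_j=2ua_jb_j/M_j$ and
\[
A_j=\frac{a_j^2}{u+i\eta_j}+\frac{b_j^2}{u-i\eta_j},
\]
and $A'$ follows from $A$ by exchanging $a$ and $b$. We use
\begin{gather*}
a_j^2+b_j^2=2\kappa(w-j^2),\qquad a_j^2-b_j^2=-4\kappa j,\\
A_jA_j'-B_j^2=(a_j^2-b_j^2)^2/M_j,
\end{gather*}
and $a_jb_j=\kappa\sqrt{P_j}$, where
\begin{equation}
P_j=w_{j+1}w_{j-1}=(F^2-j^2)[(F+2)^2-j^2].
\end{equation}
The two lower blocks commute, so the determinant equals $\det(D-4\kappa uW\sqrt P)$, with the diagonal matrix
\begin{align}
D_j={}&(u^2+\eta_j^2)(u^2-z^2)+4\kappa u^2(w-j^2)\nonumber\\
&+8i\kappa zj\eta_j+16\kappa^2j^2.
\label{D}
\end{align}
A tridiagonal determinant involves the off-diagonal elements only through products of opposite pairs. From Eq.~(\ref{cg}), $W_{jj}=2\sqrt{P_j}/Z$ and $W_{j,j+1}W_{j+1,j}=\sqrt{P_jP_{j+1}}/Z^2$. Therefore
\begin{equation}
\det(\lambda-L)=\det(D-4\kappa uS),
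\label{det}
\end{equation}
where $S$ is the real symmetric tridiagonal matrix with
\begin{equation}
S_{jj}=2P_j/Z,\qquad S_{j,j+1}=\sqrt{P_jP_{j+1}}/Z.
\end{equation}

It is useful to see what happens if we retain only $j=0$ in Eq.~(\ref{system}) and set $W_{00}=p$. To lowest order in the drive, the slow root is then
\begin{equation}
\lambda=2\Omega^2\frac{p-z}{z^2+\delta_0^2}.
\label{single}
\end{equation}
For $p=1$ this reproduces the decoherence rate and net shift of Ref.~\cite{norris}. In general, on resonance and for small $\delta$, it gives $2\Delta=(2p-1)I\delta$, so the loss of coherence through $\sigma$ emission can cancel the anomaly. For $F=1$ there is only one pair and $p=c=1/2$. Equation~(\ref{single}) then gives $2\Delta=-2\Omega^2\delta^3/(1+\delta^2)^2$ on resonance. At any $\delta\ne0$, a sufficiently weak drive produces a shift of the \emph{normal} sign, and our main result fails for $F=1$.

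From now on $\delta_0=0$ and $F\ge2$. Then $D_j/(4\kappa u)=\alpha+\theta j^2$, with
\begin{align}
\alpha&=uw+\frac{u(u^2-z^2)}{4\kappa},\nonumber\\
\theta&=\frac{4\kappa}{u}-u+\frac{2iz\delta}{u}+\frac{\delta^2(u^2-z^2)}{4\kappa u}.
\label{alphatheta}
\end{align}
For $u\neq0$, Eq.~(\ref{det}) vanishes exactly when $\alpha$ is an eigenvalue of $S-\theta j^2$, where $j^2$ is read as a diagonal matrix. The drive and the magnetic field thus enter only through two scalars.

For real $\theta$, let $\Lambda(\theta)$ be the largest eigenvalue of $S-\theta j^2$. By the Perron-Frobenius theorem it is simple, and hence analytic. It is also the only eigenvalue with a positive eigenvector. That eigenvector $v$ is even in $j$, and we normalize it to unit length. The variational principle shows that $\Lambda$ is convex and that $\Lambda\ge S_{00}=cw$. It follows that
\begin{equation}
x(\theta)=\sum_jj^2v_j^2=-\Lambda'(\theta)
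\end{equation}
is nonincreasing. In terms of $y_j=\sqrt{P_j}\,v_j$, with $y_{\pm F}=0$, the eigenvalue equation reads
\begin{equation}
P_j(y_{j+1}+2y_j+y_{j-1})=Z(\Lambda+\theta j^2)y_j.
\label{recurrence}
\end{equation}

Weak light at $\delta=0$ corresponds to $\theta=-1$. Here Eq.~(\ref{recurrence}) has the exact solution
\begin{gather}
y_j\propto(F^2-j^2)\binom{2N}{N+j},\nonumber\\
\Lambda(-1)=\Lambda_0=w-d_0,\qquad d_0=\frac{F+2}{F+1}.
\label{exact}
\end{gather}
To check this, put $n=F+2$. Moving from $j$ to $j\pm1$ multiplies the binomial coefficient by $(n\mp j-1)/(n\pm j)$, so Eq.~(\ref{recurrence}) becomes
\begin{multline*}
\sum_\pm[F^2-(j\pm1)^2](n\mp j)(n\mp j-1)\\+2(F^2-j^2)(n^2-j^2)=Z(\Lambda_0-j^2).
\end{multline*}
The left side expands to $2n(2n-1)F^2-2n(n-1)-(2n-2)(2n-3)j^2$, which equals the right side. The solution is positive, so it belongs to the largest eigenvalue. Its second moment $x_0=x(-1)$ is
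\begin{equation}
x_0=\frac{\sum_jj^2\pi_j}{\sum_j\pi_j},\quad\pi_j=\frac{F^2-j^2}{(F+2)^2-j^2}\binom{2N}{N+j}^{\!2},
\label{x0}
\end{equation}
with sums over $|j|<F$. The squared binomial alone is a hypergeometric distribution of variance $N^2/(4N-1)$. The prefactor, extended by zero to $|j|\ge F$, decreases with $|j|$ and can only lower the variance. Hence
\begin{equation}
x_0<\frac{N^2}{4N-1}<\min\Big(\frac w4,\frac{Nd_0}{4}\Big).
\label{x0bound}
\end{equation}

Now let the drive be arbitrary, still with $\delta=0$. For real $u>0$, the lowest eigenvalue of $D/(4\kappa u)-S$ is $f=\alpha-\Lambda(\theta)$. For any unit vector $\psi$, write $s=\psi^\dagger S\psi$ and $\xi=\psi^\dagger j^2\psi$. Equation~(\ref{exact}) implies $s+\xi\le\Lambda_0$. For $u\ge1$ we therefore have
\[
\alpha+\theta\xi-s\ge w-\xi-s\ge d_0,
\]
and so $f>0$. At $u=c$, on the other hand, $f\le c(c^2-1)/(4\kappa)<0$. The largest zero $u_0$ of $f$ thus satisfies
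\begin{equation}
\tfrac12<c<u_0<1,
\end{equation}
and it is the largest real root of Eq.~(\ref{det}). Using $4\kappa=u_0(\theta+u_0)$ in $f=0$, we obtain the solution in parametric form:
\begin{gather}
N^2u_0^2+(w\theta-\Lambda)u_0-(1+\Lambda\theta)=0,\nonumber\\
I=\tfrac12wu_0(\theta+u_0),\qquad\theta>-1.
\label{param}
\end{gather}
The larger root of the quadratic is to be taken, because $u_0>\Lambda/w$ and the quadratic is negative at $\Lambda/w$.

We must also exclude a slower mode that oscillates. The matrix $P^{-1/4}SP^{-1/4}$ has the same characteristic polynomial as $W$. By the Cauchy-Schwarz inequality and the normalization of the Clebsch-Gordan coefficients, the column sums of $W$ are at most one. Hence $|s|\le\sum_j|\psi_j|^2\sqrt{P_j}$, and a second use of the Cauchy-Schwarz inequality gives
\begin{equation}
s^2\le(F^2-\xi)[(F+2)^2-\xi]=(w-\xi)^2-4\xi.
\label{sbound}
\end{equation}
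Suppose that $u$ is a nonreal root with real part $r>1/2$, and let $\psi$ be a unit null vector of $D-4\kappa uS$. Then
\[
u^3+\beta u+\zeta/u=4\kappa s,
\]
with $\beta=4\kappa(w-\xi)-1$ and $\zeta=16\kappa^2\xi$. The imaginary and real parts give
\[
\frac{\zeta}{|u|^2}+|u|^2=\beta+4r^2,\qquad\frac{\zeta}{|u|^2}-|u|^2=\frac{2\kappa s}{r}.
\]
It follows that $(\beta+4r^2)^2-4\zeta=4\kappa^2s^2/r^2$. Since $r>1/2$, the left side exceeds $16\kappa^2[(w-\xi)^2-4\xi]$, while the right side is at most $16\kappa^2s^2$. This contradicts Eq.~(\ref{sbound}). Every nonreal eigenvalue therefore has $\mathrm{Re}\,\lambda\le-1/2$, and $\lambda=u_0-1$ is the slowest.

For the shift we differentiate $f=0$ with respect to $\delta$. Below, $u$ stands for $u_0$, and $\theta$, $\Lambda$, and $x$ take their values at that root. Since $\theta>-1$, we have $x\le x_0$ and $\Lambda\le\Lambda_0$. Define
\begin{equation}
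K=\Lambda-\theta x,\qquad d=uw-\Lambda=\frac{u(1-u^2)}{4\kappa}>0.
\label{Kd}
\end{equation}
Equation~(\ref{alphatheta}) gives $u\,\partial_uf=Y$ and $u\,\partial_\delta f=-i(Y-X)$ at $\delta=0$, where
\begin{align}
X&=K+2x(1-u)-\frac{2ud}{1+u},\nonumber\\
Y&=K-2ux+\frac{u^3}{2\kappa}=X+\frac{u^2}{2\kappa}-2x.
\label{XY}
\end{align}
If $Y\neq0$ the root is simple. Because $\lambda=u-1-i\delta$, its derivative is $d\lambda/d\delta=-i\chi$, with
\begin{equation}
\chi=X/Y.
\label{chi}
\end{equation}
Both $X$ and $Y$ contain terms of either sign. Two inequalities control them at all drive strengths: (i) $K\ge cw$, and (ii) $d<d_0$.

Inequality (i) is immediate for $\theta\le0$. For $\theta>0$, the quantity $\phi_j=Z(\Lambda+\theta j^2)/P_j$ increases with $j\ge0$. By Eq.~(\ref{recurrence}), the ratios $t_j=y_{j+1}/y_j$ obey
\[
1/t_{j-1}=\phi_j-2-t_j\quad(j\ge1),\qquad t_{F-1}=0.
\]
Thus $t_{j+1}\le t_j$ implies $t_j\le t_{j-1}$, and downward induction gives $t_j\le t_0$ for all $j\ge0$. The equation at $j=0$ reads $\Lambda=cw(1+t_0)$. Using $\sum_jy_j^2\le P_0=w^2$ and the evenness of $y$, we find
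\begin{align*}
\Lambda+\theta x&=\frac2Z\Big(\sum_jy_j^2+2\sum_{j\ge0}t_jy_j^2\Big)\\
&\le cw(1+2t_0)=2\Lambda-cw,
\end{align*}
which is (i).

To prove (ii), suppose that $d\ge d_0>1$. Then
\[
\theta+1=\frac{1-u^2}{d}+1-u\le3(1-u).
\]
Convexity gives $\Lambda\ge\Lambda_0-x_0(\theta+1)$, so that
\[
d=uw-\Lambda\le d_0-(1-u)(w-3x_0).
\]
By Eq.~(\ref{x0bound}) the right side is less than $d_0$, a contradiction.

We can now fix the sign. From (i), (ii), and Eq.~(\ref{x0bound}),
\begin{equation}
Y>cw-2x_0>0,\quad X>cw-d_0>\frac{F^2-1}{2}\,d_0,
\label{positive}
\end{equation}
where the last step uses $cw/d_0=F^2(F+2)/(2F+1)$. The slowest eigenvalue is therefore simple, and $\chi>0$ for every $\Omega>0$.

The same inequalities yield Eq.~(\ref{bounds}). Equation~(\ref{XY}) gives
\begin{equation}
\frac{\chi_s}{\chi}-1=\frac{u^2w-X-2xI}{(1+I)X},
\label{ratio}
\end{equation}
and Eq.~(\ref{Kd}) gives $(1-u)w=2Id/[u(1+u)]$. For the upper bound, note that $\Lambda+\theta x=v^{T}Sv\le\Lambda_0$. Hence
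\[
X\ge2\Lambda-\Lambda_0-d>(2u-1)w-2d_0.
\]
With $u>1/2$, this shows that the numerator in Eq.~(\ref{ratio}) is less than
\[
(1-u)^2w+2d_0<2d_0(1+I).
\]
For the lower bound, $-\theta<u$ gives $X\le uw+2x_0$. The numerator is then at least
\[
-u(1-u)w-2x_0(1+I)>-\big(\tfrac43d_0+2x_0\big)(1+I).
\]
Inserting $2x_0<Nd_0/2$ and the bound on $X$ from Eq.~(\ref{positive}) proves Eq.~(\ref{bounds}).

The two extremes of the drive follow directly. As $\kappa\to0$, inequality (ii) forces $u\to1$ and $\theta\to-1$. Then $d\to d_0$, $X\to w+x_0-2d_0$, and $2\kappa Y\to1$. In terms of the scattering rate $R=4\Omega^2/\gamma$ from $|g_{\pm1}\rangle$, the results to lowest order in the drive are
\begin{gather}
\chi=I\Big[1-\frac{2}{F(F+1)}+\frac{x_0}{F(F+2)}\Big],\nonumber\\
\frac\Gamma2\Big|_{\delta=0}=\frac{R}{F(F+1)}.
\label{weak}
\end{gather}
As $\kappa\to\infty$, we have $\theta\to\infty$, $\Lambda\to cw$, $x\to0$, and $d\to0$, so that
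\begin{equation}
\chi\to1,\qquad\Gamma|_{\delta=0}\to(1-c)\gamma.
\label{strong}
\end{equation}
Between these limits the width increases strictly, because $\partial_uf$ and $\partial_\kappa f=u(1-u^2)/(4\kappa^2)+4x/u$ are both positive.

It remains to show that a single range of $\delta$ serves for all drives. On a compact interval of positive $\kappa$ this follows from continuity, since at $\delta=0$ the slowest eigenvalue is simple and separated in real part from the others. At the two ends we write $L=L_0(\delta)+\sqrt\kappa\,\mathcal A$, with $\mathcal A$ real and antisymmetric, and use the reduction process of analytic perturbation theory \cite{kato}. It states that the displacements of the eigenvalues that split from a semisimple eigenvalue are the eigenvalues of an analytic matrix, whose first-order term is the perturbation projected onto the unperturbed eigenspace.

For small $\kappa$, $L_0$ has the semisimple eigenvalue zero on the variables $G$, and its other eigenvalues have real part $-1$ or $-2$. The projected perturbation vanishes, because $\mathcal A$ maps $G$ into $U$ and $V$. The slow eigenvalues are therefore $\kappa$ times those of a matrix analytic in $(\sqrt\kappa,\delta)$. By Eq.~(\ref{det}), at $\kappa=\delta=0$ this matrix has the spectrum of $2(S+j^2-w)$, which is real with a simple largest element.

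For large $\kappa$ we perturb $\mathcal A$ by $\kappa^{-1/2}L_0$. The eigenvalues of $L$ take the form $i\omega\sqrt\kappa+\mu$. Here $\omega\sqrt\kappa=\pm(a_j\pm b_j)$, and $\mu$ is an eigenvalue of a matrix analytic in $(\kappa^{-1/2},\delta)$. At $\kappa^{-1/2}=\delta=0$, those with $\omega\ne0$ have $\mathrm{Re}\,\mu\le-1/2$, as limits of nonreal eigenvalues. The eigenspace with $\omega=0$ is spanned by the directions $G_0=E_0$ and $U_0=-V_0$, which give $\mu=c-1>-1/2$ and $\mu=-1$.

At both ends, then, the slowest eigenvalue stays simple and separated for $\delta$ in a fixed neighborhood of zero. Moreover, $\lambda/\chi_s$ is analytic and bounded on a complex disk in $\delta$ that does not depend on $\Omega$. Reversing a real $\delta$ conjugates $L$, so $\Delta$ is odd in $\delta$ and $\Gamma$ is even. The ratios $\chi/\chi_s$ and $(1-u_0)/\chi_s$ are continuous and positive, with positive limits at both ends. Cauchy's estimate for the Taylor remainder now gives Eq.~(\ref{main}), which completes the proof.

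Several earlier results lie close to ours. The transfer of Zeeman coherence through an optical pumping cycle, and the resulting shift by real transitions, go back to Cohen-Tannoudji's work with weak broadband light \cite{cohen}. For coherent light and arbitrary angular momentum, Gao obtained the steady state and the fluorescence spectrum in linear polarization \cite{gao}, and Taichenachev \emph{et al.} obtained the steady state in any polarization \cite{taichenachev}. The binomial factor in Eq.~(\ref{exact}) is modeled on the stationary populations of that problem. In linear polarization those quantities involve $\Delta m=0,\pm1$, whereas the beat studied here is a decaying $\Delta m=2$ mode.

Our width should also be compared with the usual estimate for a two-state superposition, which counts every Raman event as a loss \cite{uys,tarbutt}. That estimate would give $\Gamma/2=(1-c)R$, about $R/2$. In a linear Zeeman ladder, however, a $\sigma$ jump hands most of the coherence to the neighboring pair. This protection was described, and seen in simulations, in Ref.~\cite{persistence}. Equation~(\ref{weak}) gives its exact size: the coherence survives for $F(F+1)$ scattering times $R^{-1}$. Equation~(\ref{strong}) shows that a strong drive removes the protection. The two members of each pair with $j\ne0$ then have very different Rabi frequencies, and the coherence decays at the full Raman rate $(1-c)\gamma/2$.

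We turn to the $F=3\to4$ line of $^{85}$Rb, for which $c=15/28$ and $x_0=128/151$. In weak light $\chi=(4031/4530)I\simeq0.890\,I$, which is 11\% below the four-level value. The decay rate $R/12$ has no counterpart in the four-level model, whose rate $8R\delta^2/\gamma^2$ vanishes with the magnetic field. At finite drive, Eq.~(\ref{recurrence}) consists of three independent equations. For example, the choice $y_1/y_0=1/2$ gives $\Lambda=675/56$, $\theta\simeq2.05$, and $x\simeq0.401$. From these we find $I\simeq17.4$, $\chi\simeq1.02$, and $\Gamma\simeq0.19\gamma$. The shift thus overshoots its strong-drive limit, while the width has reached only about 40\% of its own limit of $13\gamma/28$. The two do not share one saturation curve.

The mode we have found is present in the signal of Ref.~\cite{norris}. There a first photon prepares $G_j(0)=\delta_{j0}/2$, and the beat in the rate of a second photon is proportional to $\sum_jC_{j,1}C_{j,-1}E_j$. The Laplace transform $\tilde E$ satisfies
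\[
(D-4\kappa u\sqrt P\,W)\tilde E=2\kappa u\sqrt P\,G(0),
\]
and $\sqrt P\,W$ is related to $S$ by a positive diagonal similarity. At $\delta=0$ the positivity of $v$ gives all the $\tilde E_j$ residues of one sign at $u_0$. The slowest mode therefore has nonzero weight and governs the beat at long delays.

We do not attempt a fit to the measurements. Our model describes a stationary atom in a classical field, without the cavity or the other hyperfine levels. In addition, we have not determined the size of $\delta_F$, and we do not claim that it reaches the experimental value $\delta\simeq0.2\gamma$. At such fields the exact Eq.~(\ref{det}) should be used.

In summary, for every integer $F\ge2$ the quasi-resonant light shift of the slowest $\Delta m=2$ coherence remains anomalous in the presence of both Raman scattering and saturation. The saturation law used as a fitting form in Ref.~\cite{norris} becomes exact as $F\to\infty$, uniformly in the drive, with the error bounded by Eq.~(\ref{bounds}). The complete manifold also gives the beat a width that persists in zero field, and it restores the normal sign for $F=1$ in weak light. Both predictions could be tested by conditional measurements of ground-state quantum beats.

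\begin{thebibliography}{9}
\bibitem{uys} H. Uys \emph{et al.}, Phys. Rev. Lett. \textbf{105}, 200401 (2010).
\bibitem{norris} D. G. Norris, A. D. Cimmarusti, L. A. Orozco, P. Barberis-Blostein, and H. J. Carmichael, ``Anomalous light shift through quantum jumps in quasi-resonant Rayleigh scattering,'' arXiv:1202.3159 (2012).
\bibitem{persistence} D. G. Norris, A. D. Cimmarusti, L. A. Orozco, P. Barberis-Blostein, and H. J. Carmichael, ``Spontaneous creation and persistence of ground-state coherence in a resonantly driven intra-cavity atomic ensemble,'' arXiv:1211.6364 (2012).
\bibitem{feedback} A. D. Cimmarusti, B. D. Patterson, C. A. Schroeder, L. A. Orozco, P. Barberis-Blostein, and H. J. Carmichael, ``Feedback in a cavity QED system for control of quantum beats,'' arXiv:1309.4792 (2013).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chap.~II, Sec.~2.3.
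\bibitem{cohen} C. Cohen-Tannoudji, Ann. Phys. (Paris) \textbf{7}, 423 (1962); \textbf{7}, 469 (1962).
\bibitem{gao} B. Gao, Phys. Rev. A \textbf{48}, 2443 (1993); \textbf{50}, 4139 (1994).
\bibitem{taichenachev} A. V. Taichenachev, A. M. Tumaikin, V. I. Yudin, and G. Nienhuis, ``Steady state of atoms in a resonant field with elliptical polarization,'' arXiv:quant-ph/0401111 (2004).
\bibitem{tarbutt} M. R. Tarbutt, ``How many photons can a molecule scatter before its coherence is lost?'' arXiv:2609.33475 (2026).
\end{thebibliography}

\end{document}
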